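\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Complements of caustics of $E_7$ and $E_8$]{Complements of caustics of the singularities $E_7$ and $E_8$ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short computer-free proof of V.~Vassiliev's theorem on the caustics of the real singularities $E_7$ and $E_8$. Namely, we show that \\
1) their complements have 10 and 15 local components, one for each pair of numbers of minima and maxima with sum at most 3 and 4 respectively; \\
2) the one-dimensional homology groups of at least 5 and 7 of these components have a direct summand $\Z$. \\
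The proof uses the fact that a Morse extremum at a given point is a convex condition on a function.
\end{abstract}

\maketitle

\section{Introduction}

A system of rays is described locally by a family of functions. Its caustic, the place where the rays focus, is formed by the parameter values for which the function has a degenerate critical point. Near a singular point a caustic cuts the parameter space into several regions, and one of the first questions about the singularity is how many there are.

For the simple singularities $A_k$, $D_k$ and $E_6$ these regions and their homotopy types were found by V.~Sedykh \cite{Sed15}, \cite{Sed23}. The two remaining simple classes, $E_7$ and $E_8$, were treated by V.~Vassiliev \cite{V}. His upper bounds come from a computer enumeration of 8648 and 51468 \emph{virtual morsifications}. To pass from these to actual functions he uses the automorphism groups of the Lyashko--Looijenga coverings, Looijenga's description of the complements of real discriminants, and Coxeter--Dynkin diagrams. The method has since been extended to the parabolic singularities, see \cite{VJ} and the references there. We know of no other proof for $E_7$ and $E_8$.

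The proof below needs none of these ingredients, and it does not rely on the classification for the lower singularities. In \S\ref{real} we write down some explicit polynomials, in \S\ref{nomore} we enumerate the components, and in \S\ref{onedim} we construct the one-dimensional cycles.

\subsection{Main definitions}
\label{defs}

The \emph{caustic} of a deformation $\{f_\lambda\}$ of a real function singularity is the set of $\lambda$ for which $f_\lambda$ has a non-Morse real critical point near the origin. The standard miniversal deformations of $E_7$ and $E_8$ are the spaces of real polynomials
\begin{align*}
B_7:\quad & x^3+xy^3+\lambda_1+\lambda_2x+\lambda_3y+\lambda_4xy+\lambda_5y^2+\lambda_6y^3+\lambda_7y^4,\\
B_8:\quad & x^3+y^5+\lambda_1+\lambda_2x+\lambda_3y+\lambda_4xy+\lambda_5y^2+\lambda_6xy^2+\lambda_7y^3+\lambda_8xy^3.
\end{align*}
Throughout, $\mu$ is 7 or 8. The caustic of any versal deformation of a singularity of class $E_\mu$, in any number of variables, is locally diffeomorphic to the product of the caustic in $B_\mu$ and a Euclidean space \cite{AVGZ}. The caustic in $B_\mu$ is invariant under a dilation of the $\lambda_i$ with positive weights. So it suffices to study the whole set of polynomials in $B_\mu$ whose real critical points are Morse. We call them \emph{Morse polynomials}.

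It is convenient to allow a few more monomials. Let $V$ be the affine space of real polynomials
$$ f=x^3+\sum_{2i+j\le 5}c_{ij}x^iy^j, $$
and let $\rho$ and $\sigma$ be the coefficients of $y^5$ and $xy^3$. Put
$$V_8=\{\rho>0\},\qquad V_7=\{\rho=0,\ \sigma>0\}.$$
Both sets are convex and invariant under the connected group $G$ of transformations
$$ f\mapsto p_0^{-3}f(p_0x+p_1y+p_2,\ p_3y+p_4),\qquad p_0,p_3>0 .$$
A polynomial in $V_\mu$ is brought to $B_\mu$ by a unique transformation with $p_0=1$. Indeed, $p_1$ and $p_2$ remove $x^2y$ and $x^2$, then $p_3$ normalizes $\rho$ or $\sigma$, and $p_4$ removes $y^4$ or $xy^2$. Thus $V_\mu\cong B_\mu\times\R^4$, and we can work in either space.

\subsection{Numbers of components}

\begin{theorem}[Vassiliev {\cite[Theorem 2]{V}}]
\label{main}
For every versal deformation of a real singularity of class $E_7$, the complement of the caustic has exactly $10$ local components, and at least $5$ of them have a summand $\Z$ in their first homology group. For the class $E_8$ the corresponding numbers are $15$ and $7$.
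\end{theorem}

We deduce it from the two more precise statements below, which are also due to \cite{V}.

\subsection{The passport}

Following \cite{V}, we call the numbers of minima, saddlepoints and maxima of a Morse polynomial its \emph{passport}. If it has $a$ minima and $b$ maxima, then it has $a+b+8-\mu$ saddlepoints, see (F1) below. We therefore write the passport as $(a,b)$.

\begin{theorem}
\label{pass}
The passport is a bijection from the set of components of the complement of the caustic in $B_\mu$ to the set of pairs of non-negative integers $(a,b)$ with $a+b\le\mu-4$.
\end{theorem}

There are 10 such pairs for $\mu=7$ and 15 for $\mu=8$.

\subsection{The winding number}

Regard the saddlepoints of a Morse polynomial as complex numbers $z_i$. The product $\prod_{i\ne j}(z_i-z_j)$ maps each component to $\C^*$. It thus defines a homomorphism from the first homology group of the component to $\Z$, the \emph{winding number}.

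\begin{theorem}
\label{wind}
If $a+b$ equals $\mu-6$ or $\mu-5$, then the component with passport $(a,b)$ contains a loop with winding number $1$.
\end{theorem}

There are 5 such pairs for $\mu=7$ and 7 for $\mu=8$. An epimorphism onto $\Z$ splits, so Theorems \ref{pass} and \ref{wind} imply Theorem \ref{main}.

\subsection{The method and its sources}

We replace polynomials with \emph{exactly} $a$ minima and $b$ maxima by polynomials with $a$ \emph{marked} minima and $b$ \emph{marked} maxima. In \S\ref{remove} we show that unmarked extrema can be removed from any path, so it is enough to prove that the space of marked polynomials is connected. If $a+b<\mu-4$, this follows from convexity and interpolation (\S\ref{few}). If $a+b=\mu-4$, it reduces to a question on the roots of a cubic or a quartic in one variable (\S\ref{top}).

Several of the tools are borrowed. Deforming real functions by prescribing the motion of their critical values is the basic technique of \cite{V}. Enlarged spaces of polynomials with a group action are used in \cite{VJ}. The removal of extrema from paths is in the spirit of Cerf \cite{Cerf}. The nodal curves of \S\ref{top} are the divides of A'Campo and Gusein-Zade \cite{AC}, \cite{GZ}; see \cite{JP} for a related classification of trigonal divides by other means. The loop around a point of type $D_4^-$ in \S\ref{onedim} is that of \cite{V}; we only supply different polynomials to which it is applied.

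\subsection{Standard facts}
\label{facts}

Apart from elementary facts on plane curves and Morse functions, we use the following. The \emph{index} of a real critical point means the index of the gradient field. It is $1$ for a Morse extremum and $-1$ for a Morse saddlepoint.

\smallskip
\noindent
(F1) (See \cite{AVGZ}.) Every $f\in V_\mu$ has $\mu$ complex critical points, counted with multiplicities. The indices of the real ones add up to $\mu-8$, and $|\operatorname{grad}f|\to\infty$ at infinity. For $f\in B_\mu$, the family $B_\mu$ is a versal deformation of all critical points of $f$ simultaneously. In particular, if the $\mu$ critical points are distinct, then the critical values are local coordinates on $B_\mu$ (a pair of conjugate points gives one complex coordinate). Near a real critical point of multiplicity 2 or 3, that is, of type $A_2$ or $A_3$, the functions close to $f$ have the form $\pm(x^2+h(y))$ in suitable analytic coordinates, with $h$ a real polynomial of degree 3 or 4 respectively. The same holds over $\C$ for a non-real point.

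\smallskip
\noindent
(F2) (See \cite{Lo}.) The \emph{Lyashko--Looijenga map} $\Lambda$ sends $f\in B_\mu$ to the monic polynomial of degree $\mu$ whose roots are the critical values of $f$. It is a proper polynomial map with finite fibers.

\smallskip
\noindent
(F3) A real critical point of multiplicity $m$ has index at most $\sqrt m$ in absolute value \cite{EL}. The index equals $1-r$, where $r$ is the number of real branches of the level curve through the point \cite{Kh}.

\section{Realization of passports}
\label{real}

\subsection{Maximal polynomials}

We call $f\in V_\mu$ \emph{maximal} if it has $\mu$ distinct real critical points. It then has four saddlepoints and $\mu-4$ extrema.

\begin{lemma}
\label{index}
A polynomial $f\in V_\mu$ has at most $\mu-4$ Morse extrema. If it has $\mu-4$ of them, or if it has four real critical points of negative index, then it is maximal.
\end{lemma}

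\begin{proof}
Let $I_+$ and $-I_-$ be the sums of the positive and of the negative indices. By (F1) and (F3), $I_+-I_-=\mu-8$ and $I_++I_-\le\mu$, with equality only for maximal $f$. Hence $I_+\le\mu-4$ and $I_-\le4$, and either equality makes $f$ maximal.
\end{proof}

\subsection{Polynomials with a point of type $D_4^-$}

\begin{proposition}
\label{examples}
Let $a+b$ equal $\mu-6$ or $\mu-5$. There is a polynomial $f\in V_\mu$ with $3$-jet $x^3-3xy^2$ at the origin, whose other real critical points are Morse and include exactly $a$ minima and $b$ maxima.
\end{proposition}

\begin{proof}
Take
$$ f=x^3-3xy^2+3xy^3+\tfrac34\alpha y^4+\tfrac35\gamma y^5 .$$
The curve $f_x=0$ is the cubic $x^2=y^2(1-y)$. Outside the origin it is parametrized by $y=1-t^2$, $x=ty$, $t\ne\pm1$. On this curve $f_y=3y^2N(t)$, where
$$ N(t)=\gamma(1-t^2)^2+\alpha(1-t^2)+t-3t^3 .$$
At a root of $N$ the Hessian determinant of $f$ is $-9y^3N'(t)$, and $f_{xx}=6ty$. So a simple root gives an extremum if and only if $yN'(t)<0$, and this extremum is a minimum if and only if $ty>0$.

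For $\gamma=0$ we have $f\in V_7$. In the following three cases all real roots of $N$ are simple.
\begin{center}
\begin{tabular}{|c|l|c|}
\hline
$\alpha$ & real roots of $N$ & $(a,b)$\\
\hline
$0$ & $0$ and $\pm1/\sqrt3$ & $(1,1)$\\
$4$ & one, lying in $(0,1)$ & $(1,0)$\\
$8$ & one in each of $(-3,-2)$, $(-2,-1)$, $(0,1)$ & $(2,0)$\\
\hline
\end{tabular}
\end{center}
The symmetry $f\mapsto-f(-x,y)$ changes the sign of $\alpha$ and gives $(0,1)$ and $(0,2)$.

For small $\gamma>0$ we have $f\in V_8$, and $N$ acquires one more root $t\approx3/\gamma$, which gives a maximum. From the five previous cases we obtain $(1,2)$, $(1,1)$, $(2,1)$, $(0,2)$ and $(0,3)$. The symmetry $f\mapsto -f(-x,-y)$ adds $(2,0)$ and $(3,0)$.
\end{proof}

\begin{corollary}
\label{exist}
Each of the $\mu-3$ pairs $(a,b)$ with $a+b=\mu-4$ is the passport of a maximal polynomial.
\end{corollary}

\begin{proof}
Take the polynomials of Proposition \ref{examples} with $\mu-5$ extrema and add $\pm\varepsilon(x^2+y^2)$ with small $\varepsilon>0$. The origin becomes one more Morse minimum or maximum, and Lemma \ref{index} applies.
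\end{proof}

\section{Enumeration of components}
\label{nomore}

\begin{definition}
For $A\subset V$, let $Z_{a,b}(A)$ be the space of pairs $(f,S)$, where $f\in A$ and $S$ is a set consisting of $a$ Morse minima and $b$ Morse maxima of $f$. The points of $S$ are called \emph{marked}. The other critical points of $f$ may be arbitrary.
\end{definition}

The projection $Z_{a,b}(A)\to A$ is a local homeomorphism, and $Z_{a,b}(V_\mu)\cong Z_{a,b}(B_\mu)\times\R^4$. By Lemma \ref{index} and Corollary \ref{exist}, these spaces are non-empty exactly when $a+b\le\mu-4$. So Theorem \ref{pass} follows from the next two propositions.

\begin{proposition}
\label{reduce}
If $Z_{a,b}(B_\mu)$ is non-empty and connected, then exactly one component of the complement of the caustic has passport $(a,b)$.
\end{proposition}

\begin{proposition}
\label{conn}
If $a+b\le\mu-4$, then $Z_{a,b}(V_\mu)$ is connected.
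\end{proposition}

\subsection{Moving the critical values}
\label{move}

Let $f\in B_\mu$ have $\mu$ distinct complex critical points, with critical values $v_i$. Choose real \emph{speeds} $\omega_i$, equal to zero at the non-real points. By (F1) there is a unique maximal path $f_s$, $0\le s<T$, of polynomials with distinct critical points, such that $f_0=f$ and the critical values of $f_s$ are $v_i+s\omega_i$. It is a trajectory of a smooth vector field, so it depends continuously on $f$.

If $T<\infty$, the path is bounded by (F2). Its limit set is connected and lies in a finite fiber of $\Lambda$, so $f_s$ converges to a polynomial $f_T$. This polynomial has a multiple critical point, since otherwise the path could be continued.

\subsection{Removal of unmarked extrema}
\label{remove}

Let $Z=Z_{a,b}(B_\mu)$. A \emph{chamber} is a component of the part of $Z$ lying over the Morse polynomials. Its \emph{height} is the number of unmarked extrema. The chambers of height 0 are thus the components with passport $(a,b)$.

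Two chambers are \emph{adjacent} if they share a wall on which there is only one degenerate real critical point, of type $A_2$. Their heights then differ by one. By (F2), the polynomials with at most $\mu-2$ distinct critical values form a set of codimension at least 2. So if $Z$ is connected, any two chambers are joined by a chain of adjacent ones.

\begin{lemma}
\label{peak}
Let $\Omega$ be a chamber of height $j>0$. Then $\Omega$ has an adjacent chamber of height $j-1$, and any two such chambers are joined by a chain of adjacent chambers of heights less than $j$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{reduce}]
By Lemma \ref{peak}, a chamber of least height has height 0. Join two chambers of height 0 by a chain, and let $j$ be the greatest height in it. If $j>0$, every term of height $j$ stands between two terms of height $j-1$, and Lemma \ref{peak} lets us bypass it at smaller heights. Repeating this, we reach a chain with $j=0$. Such a chain consists of one chamber.
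\end{proof}

\begin{proof}[Proof of Lemma \ref{peak}]
Call a point $g\in Z$ \emph{ordinary} if its degenerate real critical points are one $A_2$, two $A_2$, or one $A_3$. By (F1), near $g$ the caustic is a hyperplane, a pair of transversal hyperplanes, or a cylinder over a semicubical parabola. It cuts a neighborhood of $g$ into sectors. In exactly one of them, the \emph{upper} sector, these degenerate points split into real points only. The remaining one or three \emph{lower} sectors have smaller heights and form a chain of adjacent sectors.

\smallskip
\emph{Step 1: the descent.} Give speed $1$ to the unmarked minima, speed $-1$ to the unmarked maxima, and speed $0$ to all other critical points. We call the resulting path of \S\ref{move} the \emph{descent}. Call a point of $\Omega$ \emph{generic} if its $\mu$ critical points are distinct and, for every real $s$, at least $\mu-2$ of the numbers $v_i+s\omega_i$ are distinct.

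The first condition fails in codimension at least 2, because non-real multiple points come in pairs. The second fails only if, for some $s$, the vector $(v_i+s\omega_i)$ lies in one of finitely many real subspaces of codimension at least 3. Then $(v_i)$ lies in one of finitely many subspaces of codimension at least 2. So the generic points form an open, dense and connected subset of $\Omega$. The descent of a generic point stays in this subset.

\smallskip
\emph{Step 2: the descent ends in finite time.} Let $z$ be a minimum of a Morse polynomial $f$. The set $\{f\le f(z)\}$ contains $z$ as an isolated point. It also contains other points, as $f$ is unbounded below, and for large $c$ some of them are joined to $z$ in $\{f\le c\}$. Morse theory applies because $|\operatorname{grad}f|\to\infty$, and components of sublevel sets merge only at saddlepoints. Hence some saddlepoint has value at least $f(z)$. Similarly, for every maximum there is a saddlepoint whose value is not greater. The values of the saddlepoints stay fixed during the descent, so $T<\infty$.

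\smallskip
\emph{Step 3: the descent of a generic point ends at an ordinary point of $Z$ and arrives through its upper sector.} The limit $f_T$ has at least $\mu-2$ distinct critical points, so its multiple complex critical points are one $A_2$, two $A_2$, or one $A_3$. Let $p$ be one of them, and put $v=f_T(p)$. Consider the two or three critical points of $f_s$ tending to $p$.

Their values tend to $v$. They are not all equal for $s<T$, since a cubic or a quartic with simple critical points has at least two critical values. So one of these points has non-zero speed, that is, it is an unmarked extremum. By symmetry we may suppose that it is a minimum. Then $p$ is real, and near $p$ we have $f_s=x^2+h_s(y)$ as in (F1).

Suppose that $h_s$ has non-real critical points $w,\bar w$. Then $h_s$ is a quartic, and our minimum is its only real critical point. The values at $w$ and $\bar w$ do not depend on $s$, so both equal $v$. Hence
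$$h_s=v+c\,(y-w)^2(y-\bar w)^2,\qquad c>0 .$$
The value at the minimum therefore exceeds $v$. This is impossible, because this value increases and tends to $v$.

So all critical points of $h_s$ are real. Each minimum of $h_s$ is lower than a neighboring maximum of $h_s$, which is a saddlepoint of $f_s$ with the constant value $v$. Hence each of these minima moves, and so is unmarked. Thus no marked point degenerates, and the claim follows.

\smallskip
\emph{Step 4: continuity.} Let $g$ be an ordinary point whose upper sector lies in $\Omega$, and let $U$ be a small neighborhood of $g$. We claim that the descent of a generic point of the upper sector ends in $U$, provided it starts close enough to $g$.

Choose a closed ball $D\subset U$ centered at $g$, whose boundary misses the fiber of $\Lambda$ through $g$. The speeds are bounded, so there is $\delta>0$ such that a descent starting close enough to $g$ cannot reach $\partial D$ within time $\delta$. In the upper sector, a degenerate point of $g$ gives rise to an unmarked extremum and a neighboring saddlepoint. The gap between their values is positive throughout this sector, is less than $\delta$ close to $g$, and decreases with unit speed. So the descent ends before time $\delta$, inside $D$.

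\smallskip
\emph{Step 5: conclusion.} Call two chambers \emph{equivalent} if they are joined by a chain of heights less than $j$. Assign to a generic point of $\Omega$ the equivalence class of the lower sectors at the end of its descent. One of these sectors lies in a chamber of height $j-1$ adjacent to $\Omega$, which proves the first assertion.

If one descent ends at $g$, then all nearby descents enter the upper sector of $g$ close to $g$. By Step 4 they end near $g$, and the lower sectors at their ends are contained in those of $g$. So the assigned class is locally constant, and by Step 1 it is constant.

Finally, let $\Omega'$ be a chamber of height $j-1$ adjacent to $\Omega$. Apply Step 4 to a point $g$ of their common wall. It shows that the constant class is the class of $\Omega'$. Hence all such chambers $\Omega'$ are equivalent.
\end{proof}

\subsection{Proof of Proposition \ref{conn} for $a+b=\mu-4$}
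\label{top}

In this case $Z_{a,b}(V_\mu)$ is the set of maximal polynomials with passport $(a,b)$, by Lemma \ref{index}. By Corollary \ref{exist}, it suffices to show that \emph{the set of all maximal polynomials has at most $\mu-3$ components}.

\begin{lemma}
\label{cut}
Let $0$ be a regular value of a smooth function on a connected manifold. If the zero set has $r$ components, then its complement has at most $r+1$.
\end{lemma}

\begin{proof}
The components of the complement and of the zero set are the vertices and the edges of a connected graph.
\end{proof}

\begin{lemma}
\label{level}
Every maximal polynomial in $B_\mu$ can be deformed, through maximal polynomials, to one whose minima, saddlepoints and maxima have values $-1$, $0$ and $1$ respectively.
\end{lemma}

\begin{proof}
Let $w_i\in\{-1,0,1\}$ be the required values, and move the critical values by the rule $v_i(s)=(1-s)v_i+sw_i$. After a small perturbation of the $v_i$, no three of the numbers $v_i(s)$ coincide for any $s<1$. Suppose that the path ends at a time $T\le1$, and let $p$ be a multiple critical point of $f_T$.

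If $T<1$, then $p$ is of type $A_2$. It is the limit of a saddlepoint and an extremum, say a minimum. The value at the saddlepoint minus the value at the minimum is an affine function of $s$. It is positive just before $T$ and at $s=1$, so it cannot vanish at $T$.

If $T=1$, then the $m\ge2$ points merging at $p$ have equal $w_i$, and hence equal indices. So $p$ has multiplicity $m$ and index $\pm m$, contrary to (F3).
\end{proof}

It remains to consider the polynomials $f$ given by Lemma \ref{level}. The complex curve $f=0$ has exactly four singular points, each a node with two real branches.

\subsubsection*{The case $E_7$}
The curve is a quartic with four nodes, so it is reducible. The principal part of $f$ with respect to the weights $(3,2)$ is $x(x^2+y^3)$. Hence the curve consists of a real line and a real irreducible cubic. To give four nodes, the cubic must have a node, and the line must meet it at three other real points. Using the group $G$, we get
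\begin{equation}
\label{e7}
f=(x-ey-d)(x^2-y^2+y^3).
\end{equation}
The cubic is parametrized by $y=1-t^2$, $x=ty$, and it meets the line at the roots of
$$N(t)=(t-e)(t^2-1)+d .$$
Let $M_7$ be the set of $(e,d)$ for which $N$ has three simple real roots. Our polynomial has $(e,d)\in M_7$, and $d\ne0$ because the line misses the node. Conversely, for any such $(e,d)$ the polynomial (\ref{e7}) has four saddlepoints, and so is maximal by Lemma \ref{index}.

The open set $M_7$ is connected, since for each $e$ the admissible $d$ form a non-empty interval. Its hypersurface $d=0$ is given by $e\ne\pm1$ and has three components. By Lemma \ref{cut}, there are at most four components of maximal polynomials.

\subsubsection*{The case $E_8$}
The curve $f=0$ is irreducible, since $x^3+y^5$ is. It has one branch at infinity, on which $x$ and $y$ have poles of orders 5 and 3. A non-singular level curve of $f$ has genus 4, so our curve with four nodes is rational. It is therefore parametrized by real polynomials $x(t)$, $y(t)$ of degrees 5 and 3. The nodes have real branches, so $y(t)$ is not monotone. Using $G$ and an affine change of $t$, we get
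\begin{equation}
\label{e8}
y=t^3-3t,\qquad x=-(t^5+At^4+Bt^2+Ct).
\end{equation}
Conversely, for any real $A,B,C$ the curve (\ref{e8}) is the zero set of the polynomial $f=\prod_j(x-x(t_j))$, where the $t_j$ are the roots of $t^3-3t=y$. This polynomial lies in $V_8$ and depends continuously on $A,B,C$. The parametrization is birational, as 3 and 5 are coprime.

Let $t\ne t'$ and $y(t)=y(t')$. Then $u=-t-t'$ is the third root of the same cubic equation, and $tt'=u^2-3$. So $u$ determines the pair $\{t,t'\}$, and $t,t'$ are real and distinct exactly when $-2<u<2$. Expressing symmetric functions of $t,t'$ through $u$, we find
$$\frac{x(t)-x(t')}{t-t'}=N(u):=u^4-Au^3-3u^2+(6A+B)u-9-C .$$
Thus $N$ is an arbitrary monic quartic with coefficient $-3$ at $u^2$. It can be written uniquely as
$$N(u)=(u-e)(u^3-3u-c)+d ,$$
and we use $(e,c,d)$ as parameters instead of $(A,B,C)$. Let $M_8$ be the set of $(e,c,d)$ for which $N$ has four simple roots in $(-2,2)$.

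Our polynomial has $(e,c,d)\in M_8$, the roots corresponding to the four nodes. Also $d\ne0$, since otherwise the three roots of $t^3-3t=c$ would give a triple point of the curve. Conversely, let $(e,c,d)\in M_8$ and $d\ne0$. The four roots $u$ of $N$ give points of the curve with ordinates $u^3-3u=c-d/(u-e)$. These ordinates are distinct, and at least two real branches pass through each of the four points. By (F3) and Lemma \ref{index}, $f$ is maximal.

The hypersurface $d=0$ in $M_8$ is the open square $|e|,|c|<2$ with the graph $c=e^3-3e$ removed. This graph runs from one corner to the opposite one and touches the upper and lower sides once each. So the hypersurface has four components. By Lemma \ref{cut}, the required bound five will follow once we know that $M_8$ is connected.

Let $q(u)=\sum_{i<j}u_iu_j$, and let $\Delta$ be the open simplex $-2<u_1<u_2<u_3<u_4<2$. Taking the roots of $N$ identifies $M_8$ with $\Delta\cap\{q=-3\}$. This set is the image of $\Delta\cap\{q<-3\}$ under the radial contraction $u\mapsto u\sqrt{-3/q(u)}$, so it suffices to show that $\Delta\cap\{q<-3\}$ is connected.

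The function $q$ is affine in each variable. So we can move the coordinates of a point to $\pm2$, one at a time, without increasing $q$. At the vertices of the cube $[-2,2]^4$ the function $q$ takes the values $24$, $0$ and $-8$, the last only at the permutations of $(-2,-2,2,2)$. Sorting the coordinates along the way, we join every point of $\Delta\cap\{q<-3\}$ to $(-2,-2,2,2)$ within $\overline\Delta\cap\{q<-3\}$. Hence any two such points are joined in this set, and a small homothety pushes the path into $\Delta$. \qed

\subsection{Proof of Proposition \ref{conn} for $a+b<\mu-4$}
\label{few}

Put $k=a+b$. Either $k\le2$, or $k=3$ and $\mu=8$. The case $k=0$ is trivial. The next lemma settles $k=1,2$ and prepares the case $k=3$.

\begin{lemma}
\label{words}
Let $A=V_\mu$ if $k=1$ or $2$, and let $A=V$ if $k=3$. Then $Z_{a,b}(A)$ is connected. For $k=3$ it contains a point with $\rho=\sigma=0$.
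\end{lemma}

\begin{proof}
Suppose first that the marked points $(x_i,y_i)$ have distinct ordinates $y_1<\dots<y_k$. Their \emph{word} is the sequence $(\epsilon_1,\dots,\epsilon_k)$, where $\epsilon_i=1$ for a minimum and $\epsilon_i=-1$ for a maximum. We show that the part of $Z_{a,b}(A)$ with a given word is connected, and then join the different words.

\smallskip
\emph{A fixed word.} The set of $f\in A$ having Morse extrema of prescribed kinds at prescribed points is \emph{convex}. Let us find when it is non-empty. Let $u(y)$ be the polynomial of degree less than $k$ with $u(y_i)=x_i$. Put $W=\prod(y-y_i)$ and $X=x-u(y)$, and write
$$ f=X^3+\varphi_2(y)X^2+\varphi_1(y)X+\varphi_0(y).$$
Without leaving $A$, we can add to $\varphi_2$, $\varphi_1$, $\varphi_0$ arbitrary polynomials of degrees at most $1$, $k-1$, $k+2$ respectively. Our points are critical if and only if $W$ divides $\varphi_1$ and $\varphi_0'$. These are $2k$ independent affine conditions on $f$, and they can always be satisfied.

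Let $\varphi_0'=WQ$. We are still free to add arbitrary polynomials of degree at most 1 to $\varphi_2$ and to $Q$. In the coordinates $(X,y)$, the Hessian matrix at the $i$th point is the value at $y_i$ of
$$\begin{pmatrix}2\varphi_2&\varphi_1'\\ \varphi_1'&W'Q\end{pmatrix}.$$
So we need $\varphi_2(y_i)$ to have sign $\epsilon_i$ and $Q(y_i)$ to have sign $(-1)^{k-i}\epsilon_i$, and their product must be large enough in absolute value.

If $k\le2$, or if $k=3$ and $\epsilon_1\ne\epsilon_3$, each of these two sign sequences changes sign at most once. Both are then realized by adding large polynomials of degree at most 1. So every configuration of points occurs.

If $k=3$ and $\epsilon_1=\epsilon_3$, one of the sequences is constant and the other is $(\epsilon_1,-\epsilon_1,\epsilon_1)$. Let $\kappa$ be the coefficient of $y^2$ in $u$. The polynomials $\varphi_2$ and $Q$ have degree at most 2, and their coefficients of $y^2$ are $3\kappa$ and $6\kappa^3$. So the alternating sequence can be realized if and only if $\epsilon_1\kappa>0$. Having realized it by one of the two polynomials, we add a large constant of the proper sign to the other. So the configurations that occur are exactly those with $\epsilon_1\kappa>0$.

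In each case the set of configurations that occur is connected. The projection onto this set has convex fibers, and it is open because the $2k$ conditions are independent. Hence the part of $Z_{a,b}(A)$ with a given word is connected.

\smallskip
\emph{Changing the word.} As $f$ is cubic in $x$, a horizontal line contains at most one minimum and one maximum. Adding $\delta y$ to $f$ changes the ordinate of a Morse extremum by $-\delta f_{xx}/H+O(\delta^2)$, where $H>0$ is the Hessian determinant. So minima and maxima move in opposite directions. It follows that marked points with distinct ordinates occur on a dense subset of $Z_{a,b}(A)$. It also follows that a marked minimum and a marked maximum on one horizontal line can be separated in either order.

The polynomial $x^3-3x+xy^2$ has a minimum at $(1,0)$ and a maximum at $(-1,0)$. They survive the addition of any multiple of $y^3$. For $k=2$ we add $xy^3$ or $y^5$, and obtain a point of $Z_{1,1}(V_\mu)$ joining the two words.

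For $k=3$ we add $\alpha y^3+\beta y^4$. Then $f_x$ vanishes at the four points $(\pm\sqrt{2/3},\pm1)$. At any one of them, $\alpha$ and $\beta$ can be chosen to give $f_y$ and $f_{yy}$ arbitrary values. So we can create a third extremum of either kind on either side of the line $y=0$. This joins any two words that differ by a transposition of neighboring letters. Thus $Z_{a,b}(A)$ is connected.

\smallskip
\emph{A point with $\rho=\sigma=0$.} For $k=3$ choose a word with $\epsilon_1=\epsilon_3$ and the points $(\epsilon_1,-1)$, $(0,0)$, $(\epsilon_1,1)$. Here $\kappa=\epsilon_1$, so the corresponding convex set of polynomials is non-empty. It is invariant under $y\mapsto-y$. By averaging, it contains a polynomial even in $y$, and for this polynomial $\rho=\sigma=0$.
\end{proof}

Now let $k=3$ and $\mu=8$. Consider the hypersurface $\rho=0$ in the connected manifold $Z_{a,b}(V)$. Its part $\sigma>0$ is $Z_{a,b}(V_7)$, which is connected by \S\ref{top}. Its part $\sigma<0$ is the image of the first under $y\mapsto-y$. The union of the two parts is dense in the hypersurface, and by Lemma \ref{words} their closures meet. So the hypersurface is connected. By Lemma \ref{cut}, its two sides $\rho>0$ and $\rho<0$ are connected. The first of them is $Z_{a,b}(V_8)$. This proves Proposition \ref{conn} and Theorem \ref{pass}. \qed

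\section{One-dimensional homology}
\label{onedim}

\begin{proof}[Proof of Theorem \ref{wind}]
Take the polynomial $f$ of Proposition \ref{examples}, and put $w=x+iy$, so that $f=\operatorname{Re}w^3+O(|w|^4)$. For small $\varepsilon>0$ consider the loop
$$ f_\tau=f-3\varepsilon^2\operatorname{Re}(e^{i\tau}w),\qquad \tau\in[0,2\pi],$$
in $V_\mu$. Fix a small disc around the origin in which $|\operatorname{grad}f|\ge|w|^2$. Outside this disc the real critical points of $f_\tau$ are small shifts of the Morse points of $f$. Inside it, every critical point of $f_\tau$ satisfies $|w|<2\varepsilon$.

Substituting $w=\varepsilon\zeta$, we get
$$\varepsilon^{-3}f_\tau=\operatorname{Re}(\zeta^3-3e^{i\tau}\zeta)+O(\varepsilon)$$
on $|\zeta|\le2$, together with derivatives. So $f_\tau$ has exactly two critical points in the disc. They are Morse saddlepoints $z_{1,2}=\pm\varepsilon e^{i\tau/2}+O(\varepsilon^2)$. Hence the loop lies in the component with passport $(a,b)$.

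The factor $(z_1-z_2)(z_2-z_1)=-4\varepsilon^2e^{i\tau}+O(\varepsilon^3)$ of the product $\prod_{i\ne j}(z_i-z_j)$ turns once around zero. The product of the other factors stays close to a non-zero constant. So the winding number of the loop is $1$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
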